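# The quenched Edwards–Wilkinson interface at the critical force in dimensions five and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quenched Edwards–Wilkinson equation on $\mathbb Z^d$, $d\ge5$, with Gaussian random forces and flat initial condition. The interface is pinned for small driving force $F$ and escapes to infinity for large $F$. We prove that it is not pinned at the threshold $F_c$, where its height grows like $\sqrt{\log t}$. We also show that its final displacement at force $F_c-\varepsilon$ is asymptotic to $\sqrt{2v\log(1/\varepsilon)}$, where $v$ is the squared $\ell^2$ norm of the lattice Green function.

## 1. Introduction

The quenched Edwards–Wilkinson equation is the standard model of an elastic interface pushed through a disordered medium [16, 18]. Let $(\sigma_x,\,x\in\mathbb Z^d)$ be independent copies of a centered stationary Gaussian process on $\mathbb R$. We assume that its covariance $r$ is smooth, that $r(0)=1$, and that $r(s)=0$ for $|s|\ge\rho$. Any other variance reduces to this one by rescaling heights. Given a force $F$, the height of the interface solves
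$$\partial_tu(t,x)=\Delta u(t,x)+F-\sigma_x(u(t,x)),\qquad u(0,\cdot)=0, \tag{1}$$
where $\Delta w(x)=\sum_{y\sim x}(w(y)-w(x))$. The interface is *pinned* if $\sup_tu(t,x)<\infty$ for every $x$.

For related obstacle models, Dirr, Dondl and Scheutzow [8] proved pinning at small force, and Dondl, Jesenko and Scheutzow [10] treated media of mean zero. Absence of pinning and positive speed at large force were obtained by Coville, Dirr and Luckhaus [6] and by Dondl and Scheutzow [11]. Bodineau and Teixeira [1] gave a finite-size criterion for positive speed. A recent survey is in [13, Section 2]. The role of rare obstacles in high dimension is discussed in the physics literature by Cao, Démery and Rosso [5].

These works do not decide what happens at the threshold itself, and the known neighbouring cases point in opposite directions. In a periodic medium the critical interface is pinned (Dirr and Yip [9]). If the disorder does not depend on the height, the pinning problem becomes the divisible sandpile, which does not stabilize at criticality (Levine, Murugan, Peres and Ugurcan [17]). Its critical odometer grows like $\sqrt{\log t}$ for Gaussian masses and $d\ge5$ (Bou-Rabee and Panagiotis [4]). That model has an explicit threshold and an odometer that is convex in the disorder. Neither feature is available for (1).

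We answer the question above the upper critical dimension $4$, at every disorder strength. Let $G$ be the Green function, $-\Delta G=\mathbf 1_0$, and set
$$v=\sum_{x\in\mathbb Z^d}G(x)^2,$$
which is finite for $d\ge5$.

**Theorem 1.1.** *Let $d\ge5$. There is a deterministic $F_c\in(0,\infty)$ with the following properties.*

*(a) If $F<F_c$, the interface is a.s. pinned. If $F\ge F_c$, then a.s. $u(t,x)\to\infty$ for every $x$.*

*(b) If $F=F_c-\varepsilon$, then, as $\varepsilon\downarrow0$,*
$$\frac{\liminf_{t\to\infty}u(t,0)}{\sqrt{2v\log(1/\varepsilon)}}\to1\quad\text{and}\quad\frac{\sup_{t}u(t,0)}{\sqrt{2v\log(1/\varepsilon)}}\to1\quad\text{in probability.}$$

*(c) If $F=F_c$, then for some deterministic $C<\infty$, a.s.*
$$\sqrt{\frac{2v}{d+2}}\le\liminf_{t\to\infty}\frac{u(t,0)}{\sqrt{\log t}}\le\limsup_{t\to\infty}\frac{u(t,0)}{\sqrt{\log t}}\le C.$$

The pinned phase is thus open. Although $F_c$ is not explicit, the constant in (b) is, and it does not depend on the shape of $r$. We do not identify a constant in (c), and our argument does not cover $d\le4$.

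The mechanism resembles the entropic repulsion of the free field [2], with the initial condition acting as a floor. A pattern of obstacles able to hold one site at depth $A$ below its surroundings has probability about $e^{-A^2/2v}$. An interface of mean height at most $A$ cannot use such patterns, because the floor is in the way. We show that these unused patterns can sustain an additional force comparable to their density.

Section 2 collects auxiliary tools, for which we claim no priority. The main argument is in Section 3.

## 2. Preliminary results

Let $\Lambda_L=[-L,L]^d\cap\mathbb Z^d$. Constants $c,C$ may depend on $d$, $r$ and parameters fixed earlier, but not on the large or small parameter of the argument. We write w.h.p. for "with probability tending to one".

We use the bounds $G(x)\le C|x|^{2-d}$ and $|\nabla G(x)|\le C|x|^{1-d}$ [14]. Let $P$ be the transition operator of simple random walk and let $G_n=\frac1{2d}\sum_{k<n}P^k(0,\cdot)$. The kernel $G_n$ is supported in $\Lambda_n$, has mass $n/2d$, and increases to $G$. For every function $w$,
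$$w=P^nw-G_n*\Delta w. \tag{2}$$

We also use three classical Gaussian inequalities [3, 15]. Below, $\Phi$ is the standard normal distribution function.

- *Isoperimetry.* The enlargement of a set of probability $q$ by $s$ times the Cameron–Martin unit ball has inner probability at least $\Phi(\Phi^{-1}(q)+s)$.
- *Concentration.* A $1$-Lipschitz function $X$ of independent standard Gaussians satisfies $\mathbf Ee^{a(X-\mathbf EX)}\le e^{a^2/2}$ for all real $a$.
- *Borell–TIS.* The same bound holds for the supremum of a bounded centered Gaussian field with variances at most $1$.

### 2.1. Solutions and supersolutions

Almost surely, $|\sigma_x(s)|+|\sigma_x'(s)|\le K\sqrt{\log(2+|x|+|s|)}$ for some random $K$. Let $u^L$ solve (1) in $\Lambda_L$ and vanish outside. This finite cooperative system satisfies the comparison principle. In particular $|u^L|\le(1+t)|x|_1+M(1+t)^2$ for some $M=M(K,F)$.

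For $L'\ge L$ and $t\le\sqrt L$, the difference $u^{L'}-u^L$ solves a heat equation in $\Lambda_L$ with potential $O(\sqrt{\log L})$ and boundary data $O(L^2)$. The associated walk needs order $L$ jumps to leave the box. By the Feynman–Kac formula, the difference at a fixed site is at most $e^{-L}$ for large $L$. Hence $u^L$ converges to a solution $u$ of (1), and the same estimate gives uniqueness among solutions of polynomial growth. Moreover, a.s.,
$$|u(t,0)-u^L(t,0)|\le1\quad\text{for all large }L\text{ and all }t\le\sqrt L. \tag{3}$$

A function $w$ is an *$F$-supersolution in $\Lambda$* if
$$\Delta w(x)+F\le\sigma_x(w(x))\quad\text{for }x\in\Lambda.$$
The inequality at $x$ is preserved when $w$ is lowered at other sites. By continuity of $\sigma$, an infimum of nonnegative supersolutions is therefore a supersolution.

Let $U_F^L$ be the smallest nonnegative $F$-supersolution in $\Lambda_L$. The family is nonempty, since it contains large multiples of $G*\mathbf 1_{\Lambda_L}$. The function $U^L_F$ is nondecreasing in $L$ and $F$. It is left-continuous in $F$, because limits of supersolutions are supersolutions. Set
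$$U_F=\lim_LU_F^L,\qquad h_L(F)=\mathbf EU^L_F(0),\qquad h(F)=\mathbf EU_F(0),\qquad F_c=\sup\{F:h(F)<\infty\}.$$
The field $U_F$ is stationary. When finite, it is the smallest nonnegative supersolution in $\mathbb Z^d$. By comparison, $u^L\le U_F^L$ and $u\le U_F$. Also $\mathbf EU^L_F(x)\le h_{2L}(F)$ for all $x$.

If $W=U_F$ is finite, minimality gives
$$\sigma_x(W(x)-s)<\Delta W(x)+F+2ds\qquad\text{for }0<s\le W(x). \tag{4}$$
Thus $\Delta W+F=\sigma(W)$ where $W>0$, while $\Delta W\ge0$ where $W=0$. In both cases,
$$|\Delta W(x)|\le|F|+|\sigma_x(W(x))|. \tag{5}$$

For $\varphi:\mathbb Z^d\to\mathbb R$, define $(\tau_\varphi\sigma)_x=\sigma_x(\cdot+\varphi(x))$. For deterministic $\varphi$ this medium has the law of $\sigma$. If $W$ is an $F$-supersolution in $\Lambda$ for $\tau_\varphi\sigma$, then $w=W+\varphi$ satisfies
$$\Delta w+F-\Delta\varphi\le\sigma(w)\quad\text{in }\Lambda. \tag{6}$$
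This is the statistical tilt symmetry [18], which was used for ground states in [7].

### 2.2. Fluctuations

The next estimate is proved by rearranging one column of the medium at a time, in the spirit of Ehrhard's symmetrization [12].

**Proposition 2.1.** *Let $a\ge0$ have finite support, and set $M=\sum_xa(x)U_F^L(x)$ and $g=G*a$. Then*
$$\mathbf P\{|M-\mathbf EM|\ge t\}\le2\exp\big(-t^2/2\|g\|_2^2\big).$$

*Proof.* Write $\Lambda=\Lambda_L$. We view $M$ as a nonincreasing function of the columns $(\sigma_x)_{x\in\Lambda}$, which range over continuous functions of sublinear growth. Adding $sG(\cdot-z)$ to a supersolution shows that, for $s\ge0$,
$$M\big(\tau_{-sG(\cdot-z)}\sigma-s\mathbf 1_z\big)\le M(\sigma)+sg(z).$$

For $S\subset\Lambda$, consider tuples $(t,\xi,Z,\sigma)$ with $t\in\mathbb R$, $\xi\in\mathbb R^\Lambda$, $Z\in\mathbb R^S$ and $\sigma=(\sigma_x)_{x\in\Lambda\setminus S}$. We construct Borel sets $K_S$ of such tuples with the following properties.

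1. If $Z$ is an independent standard Gaussian vector, then for fixed $(t,\xi)$ the probability of $K_S$ is $\mathbf P\{M(\sigma-\xi)\le t\}$.
2. $K_S$ is stable under increasing $t$, $Z$ or $\sigma$.
3. For $x\notin S$, it is stable under adding the same real constant to $\xi_x$ and $\sigma_x$. For $x\in S$, it is stable under subtracting the same $s\ge0$ from $\xi_x$ and $Z_x$.
4. For $z\in\Lambda$ and $s\ge0$, it is stable under $(t,\xi,\sigma)\mapsto(t+sg(z),\,\xi+s\mathbf 1_z,\,\tau_{-sG(\cdot-z)}\sigma)$.

The set $K_\emptyset=\{M(\sigma-\xi)\le t\}$ qualifies. Given $K_S$ and $x\notin S$, let $q$ be the probability of the section of $K_S$ in the variable $\sigma_x$, viewed as a function of the other variables. Define
$$K_{S\cup\{x\}}=\{\Phi(-Z_x)<q\}.$$
Properties 1 and 2 are inherited, as is property 3 at sites other than $x$. Property 4 is inherited because $\sigma_x$ is stationary.

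It remains to check property 3 at $x$. Let $\mathcal A$ be the section at $\xi_x$. The section at $\xi_x-s$ is $\{\sigma_x:\sigma_x+s\in\mathcal A\}$. The set $\mathcal A$ is increasing, and functions in the Cameron–Martin unit ball are bounded by $1$. So this section contains the $s$-enlargement of $\mathcal A$. By isoperimetry, $\Phi^{-1}(q)$ increases by at least $s$, which is property 3.

Finally let $m(Z)=\inf\{t:(t,0,Z)\in K_\Lambda\}$. By properties 1 and 2, $m(Z)$ has the law of $M$. By properties 2–4,
$$m(Z)\le m(Z-s\mathbf 1_z)\le m(Z)+sg(z).$$
Hence $m$ is $\|g\|_2$-Lipschitz, and Gaussian concentration applies. ∎

If $h(F)=\infty$, it follows that $U_F\equiv\infty$ a.s. If $h(F)<\infty$, the proposition passes to $U_F$.

Let $W$ be any $U_F^{L'}$, or $U_F$ with $h(F)<\infty$. If $\mathbf P\{W(x)\le t\}\ge1/2$, then $\mathbf EW(x)\le t+C$. Furthermore $\|P^nG\|_2=\|G-G_n\|_2\to0$. So, given $q,\gamma>0$, for all sufficiently large $C$ and $n$ and all $L\ge2$,
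$$\begin{aligned}\mathbf P\{|W(x)-\mathbf EW(x)|>C\sqrt{\log L}\}&\le L^{-q},\\ \mathbf P\{|P^nW(x)-\mathbf EP^nW(x)|>\gamma\sqrt{\log L}\}&\le L^{-q}.\end{aligned}\tag{7}$$

### 2.3. Change of scale

**Lemma 2.2.** *For $L\ge8$ and $H\ge\max(h_L(F),\sqrt{\log L})$,*
$$h(F-CH/L^2)\le h_L(F)+C.$$

*Proof.* Choose $t=h_L(F)+C_1$ with $\mathbf P\{U^L_F(0)>t\}\le1/4$. Set $F_0=F$ and
$$L_k=L^{2^k},\quad K_k=t+C_2\sqrt{\log L_k},\quad F_{k+1}=F_k-\frac{2dK_k}{L_k^2},\quad q_k=\mathbf P\{U^{L_k}_{F_k}(0)>t\}.$$
Suppose that $q_k\le1/2$. For $y\in\Lambda_{L_{k+1}}$, let $\varphi_y(x)=K_k|x-y|^2/L_k^2$. Let $w_y$ be the sum of $\varphi_y$ and the smallest nonnegative $F_k$-supersolution in $y+\Lambda_{L_k}$ for $\tau_{\varphi_y}\sigma$. By (6), $w_y$ is an $F_{k+1}$-supersolution in that box. It exceeds $K_k$ outside the box.

The variable $w_y(y)$ has the law of $U_{F_k}^{L_k}(0)$. By (7), if $C_2$ is large, then with probability at least $1-1/L_k$ we have $w_y(y)\le K_k$ for all $y$. On this event, at each $x\in\Lambda_{L_{k+1}}$, the minimum $\min_yw_y(x)$ is attained by a box containing $x$. So $\min_yw_y$ is a nonnegative $F_{k+1}$-supersolution in $\Lambda_{L_{k+1}}$, and its value at $0$ is at most $w_0(0)$.

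Thus $q_{k+1}\le q_k+1/L_k$, and by induction $q_k\le1/2$ for all $k$. Since $\inf_kF_k\ge F-CH/L^2$, the lemma follows. ∎

**Lemma 2.3.** *We have $0<F_c<\infty$. For large $L$ and small $\varepsilon>0$,*
$$h_L(F_c)\le C\sqrt{\log L},\qquad h(F_c-\varepsilon)\le C\sqrt{\log(1/\varepsilon)}. \tag{8}$$

*Proof.* If $h=h(F)<\infty$, then $\mathbf E\Delta U_F(0)=0$. Therefore
$$F\le\mathbf E\sigma_0(U_F(0))\le\mathbf E\sup_s\big(\sigma_0(s)-|s-h|\big)+\mathbf E|U_F(0)-h|\le C,$$
and $F_c<\infty$.

For positivity, let $Y=\max_{0\le s\le1}(\sigma_0(-s)-2ds)$; a similar variable appears in [10]. We have $Y\ge\sigma_0(0)$, with strict inequality when $\sigma_0'(0)<-2d$. Hence $\mu=\mathbf EY>0$. Let $(Y_x)$ be copies of $Y$, independent of each other and of $\sigma$, and let $K=C\sqrt{\log L}$.

For $S\subset\Lambda_L$, let $\mathcal A_S$ be the event that some $w$ on $\Lambda_{L+1}$, with $-\mathbf 1_S\le w\le K$, satisfies
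$$\Delta w+\mu\le\sigma(w)\ \text{ on }S,\qquad\Delta w+\mu\le Y\ \text{ on }\Lambda_L\setminus S.$$
Since $Y$ is sub-Gaussian, the choice $w=K/2+G*((\mu-Y)\mathbf 1_{\Lambda_L})$ gives $\mathbf P(\mathcal A_\emptyset)\ge1/2$ for large $C$.

Fix $x\in\Lambda_L\setminus S$ and condition on the variables at all other sites. Consider the compact set of $w$ satisfying every constraint except the force inequality at $x$. If it is nonempty, let $w$ minimize $\Delta w(x)+\mu$ over it, with minimum $m$. Then $\mathcal A_S=\{Y_x\ge m\}$. By lowering $w(x)$, we see that $\mathcal A_{S\cup\{x\}}$ holds whenever
$$\max_{0\le s\le1}\big(\sigma_x(w(x)-s)-2ds\big)\ge m,$$
an event of the same conditional probability. Hence $\mathbf P(\mathcal A_{\Lambda_L})\ge1/2$, so $h_L(\mu)\le C\sqrt{\log L}$. Lemma 2.2 gives $F_c\ge\mu$.

For (8), let $F<F_c$. Suppose that $h_L(F)\ge C_3\sqrt{\log L}$ for some $L\ge L_0$, where $C_3$ and then $L_0$ are chosen large. By (7), with probability at least $1/2$ the following holds for all $x\in\Lambda_{L^3}$ and all integers $0\le j<L$: the smallest nonnegative $F$-supersolution in $x+\Lambda_L$ for $\tau_j\sigma$ is at least $1$ at $x$.

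On this event, induction on $j\le L$ gives $U^{L^3}_F\ge j$ on $\Lambda_{L^3-j(L+1)}$. So $h_{L^3}(F)\ge L/2\ge C_3\sqrt{\log L^3}$. Iterating yields $h(F)=\infty$, a contradiction. Letting $F\uparrow F_c$ proves the first bound in (8). The second follows from Lemma 2.2 with $L=\lceil1/\varepsilon\rceil$. ∎

### 2.4. Periodic columns

We shall apply (6) with shifts that depend on the medium. Given a finite set $\Lambda$ and $T>3\rho$, let $\tilde\sigma$ be the medium whose columns in $\Lambda$ have the $T$-periodic covariance $r_T=\sum_kr(\cdot+kT)$, the other columns being unchanged. Write $\sigma_x^*=\max|\tilde\sigma_x|$ for $x\in\Lambda$, and note that $\mathbf E\sigma_x^*=O(\sqrt{\log T})$ as $T\to\infty$.

We can couple $\tilde\sigma$ and $\sigma$ so that they agree in the columns outside $\Lambda$, and at heights in $[-T/3,T/3]$ inside $\Lambda$. This gives two facts.

**(P1)** Let $W$ denote $U^L_F$ or a finite $U_F$. If $W(\sigma)\le T/3$ on $\Lambda$, then $W(\tilde\sigma)=W(\sigma)$. Indeed, $W(\sigma)$ is a supersolution for $\tilde\sigma$, so $W(\tilde\sigma)\le W(\sigma)$. Then $W(\tilde\sigma)$ is a supersolution for $\sigma$, which gives equality.

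**(P2)** Suppose that $\varphi$ is a function of the periodic columns and of independent randomness, and is unchanged when any column is translated in height. Then $\tau_\varphi\tilde\sigma$ has the law of $\tilde\sigma$. To see this, give each periodic column an additional independent uniform phase in $\mathbb R/T\mathbb Z$. The shift $\varphi$ does not depend on these phases, so adding it leaves them independent and uniform.

## 3. Proof of Theorem 1.1

The theorem will be deduced from the following static statement.

**Proposition 3.1.** *We have $h(F_c)=\infty$, and $h(F_c-\varepsilon)\sim\sqrt{2v\log(1/\varepsilon)}$ as $\varepsilon\downarrow0$.*

### 3.1. Proof of the upper bound in Proposition 3.1

We bend a critical supersolution into a bowl, and lift it at the few places where it might become negative. Fix $\eta>0$ and set
$$F=F_c-\varepsilon,\quad\lambda=\sqrt{\log(1/\varepsilon)},\quad A=(\sqrt{2v}+3\eta)\lambda,\quad L=\lceil\lambda\varepsilon^{-1/2}\rceil,\quad T=\lambda^3.$$
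Let $\varphi_0(x)=\beta+\varepsilon|x|^2/2d$, where $\beta$ is chosen so that
$$\min_{\Lambda_L}\big(\mathbf EU^L_{F_c}+\varphi_0\big)=A.$$
Let $x_0$ attain this minimum. By (8), $|\beta|\le C\lambda$. Hence $\varphi_0\le C\lambda^2$ on $\Lambda_{L+1}$, and $\varphi_0\ge c\lambda^2$ outside $\Lambda_{L/2}$.

Fix $n$ large, and make the columns in $\Lambda_L$ periodic with period $T$. Call $x\in\Lambda_{L/2}$ *bad* if $(G_n*\sigma^*)(x)\ge A-2\eta\lambda$. The left side is the supremum of a Gaussian field of variance at most $v$, and its mean is $o(\lambda)$. By Borell–TIS, $x$ is bad with probability at most $\varepsilon^{1+c}$.

Let $\chi(x)$ be $\lambda^2$ times the probability that simple random walk from $x$ ever visits a bad site. Then $\Delta\chi\le0$, and
$$\mathbf E\chi(x_0)\le C\lambda^2L^2\varepsilon^{1+c}\to0.$$

Put $\varphi=\varphi_0+\chi$, $W=U^L_{F_c}(\tau_\varphi\tilde\sigma)$ and $w=W+\varphi$. Since $\Delta\varphi\le\varepsilon$, (6) shows that $w$ is an $F$-supersolution in $\Lambda_L$ for $\tilde\sigma$. By (P1), (P2), (7) and (8), w.h.p.
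$$W\le C\lambda,\qquad P^n(W+\varphi_0)\ge A-\eta\lambda\ \text{ on }\Lambda_{L/2},\qquad w(x_0)\le A+\eta\lambda.$$
On this event $w\ge0$. This is clear outside $\Lambda_{L/2}$, and at bad sites, where $\chi=\lambda^2$. At any other site, (2) and the inequality $\Delta(W+\varphi_0)\le\sigma^*$ give
$$W+\varphi_0\ge A-\eta\lambda-G_n*\sigma^*>0.$$

Since $w\le T/3$ on $\Lambda_{L+1}$, we may return to the original medium. For $\sigma$ there is therefore w.h.p. a nonnegative $F$-supersolution $w$ in $\Lambda_L$ with $w(x_0)\le A+\eta\lambda$ and $w\ge c\lambda^2$ on $\Lambda_{L+1}\setminus\Lambda_L$.

By (7) and (8), w.h.p. $U_F\le C\lambda$ on $\Lambda_{L+1}$. Replacing $U_F$ by $\min(U_F,w)$ inside $\Lambda_L$ then produces a supersolution in $\mathbb Z^d$. By minimality, $U_F(x_0)\le A+\eta\lambda$ w.h.p. Consequently
$$h(F_c-\varepsilon)\le(\sqrt{2v}+4\eta)\lambda+C.\qquad∎$$

### 3.2. Proof of the lower bound in Proposition 3.1

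**Lemma 3.2.** *Let $0<\eta<1$. For all sufficiently large $A$, if $F\ge0$ and $h(F)\le A$, then*
$$F_c-F\ge\exp\big(-(1+\eta)A^2/2v\big).$$

The lemma rules out $h(F_c)<\infty$. Applied with $A=(1-\eta)\sqrt{2v\log(1/\varepsilon)}$, it also shows that $h(F_c-\varepsilon)>A$ for small $\varepsilon$, since $(1+\eta)(1-\eta)^2<1$. It therefore completes Proposition 3.1.

*Proof of Lemma 3.2.* Note that $0\le F\le F_c$. Limits are taken as $A\to\infty$, uniformly in $F$.

*Step 1: the pattern.* Let $B=\Lambda_R$ and define
$$f=\frac{A\,G\,\mathbf 1_B}{\sum_BG^2},\qquad\omega=G*f,$$
so that $\omega\ge0$ and $\omega(0)=A$. For $y\in B$, set
$$b(y)=A-\omega(y)-2\gamma A,\qquad\theta(y)=f(y)+9d\gamma A,$$
and put $\theta=0$ outside $B$. The pattern consists of an obstacle of strength at least $\theta(y)$ at height $b(y)$ in each column $y\in B$. Its central obstacle is at the negative height $b(0)=-2\gamma A$.

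Choose $R$ large, and then $\gamma>0$ small, so that
$$\|\theta\|_2^2\le(1+\eta/2)\frac{A^2}{v},\qquad\tfrac12f(0)\min_BG_{dR+1}\ge\Big(1+9d\sum_{\Lambda_{2R}}G\Big)\gamma A. \tag{9}$$
By homogeneity, these choices do not depend on $A$.

Let $E=\{\zeta\in\mathbb R^B:\zeta\ge\theta\}$. Its standard Gaussian measure is $p=\exp(-\|\theta\|_2^2/2+o(A^2))$. Set
$$N=T=\lceil A^2\rceil,\quad\ell=\lceil A^3p^{-1/d}\rceil,\quad L=\lceil A\ell^{d/2}\rceil,\quad\delta=\ell^{-d}\sum_Bf.$$
Then $L^2=p^{-1}e^{o(A^2)}$, and $\log L$ is of order $A^2$. By (7), we can fix $n>dR$ such that w.h.p.
$$U_F\le CA\quad\text{and}\quad|P^nU_F-h(F)|\le\gamma A/2\qquad\text{on }\Lambda_{3L}. \tag{10}$$
Put $\kappa=\gamma A/n$ and $B^+=\Lambda_{R+n+1}$. The points of $N\mathbb Z^d\cap\Lambda_{2L}$ are called *centres*. For distinct centres $z$, the boxes $z+B^+$ are disjoint.

*Step 2: two coupled media.* Let $\tilde\sigma$ be $T$-periodic on $\Lambda_{3L}$. For each centre $z$, let
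$$\zeta_z=\big(\tilde\sigma_{z+y}(b(y))\big)_{y\in B},$$
and let $\zeta'_z$ be an independent standard Gaussian vector. Define $\hat\zeta_z=\zeta'_z$ if at least one of $\zeta_z,\zeta'_z$ lies in $E$, and $\hat\zeta_z=\zeta_z$ otherwise. Exchanging two independent copies on a symmetric event preserves their law, so $\hat\zeta_z$ is standard Gaussian. For $y\in B$, set
$$\hat\sigma_{z+y}=\tilde\sigma_{z+y}+\big(\hat\zeta_z(y)-\zeta_z(y)\big)\,r_T(\cdot-b(y)),$$
and leave all other columns unchanged.

By Gaussian regression, $\hat\sigma$ has the law of $\tilde\sigma$. The two media differ only in blocks $z+B$ with $\zeta_z\in E$ or $\zeta'_z\in E$. There they differ only within distance $\rho$ of the heights $b(y)$, modulo $T$. We shall construct an $(F+\delta)$-supersolution for $\hat\sigma$.

Call a centre $z$ *quiet* if $\sigma^*\le\kappa$ on $z+B^+$. Call it *irregular* if at least one of the following holds.

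(i) $\zeta'_z\in E$ and $z$ is not quiet.

(ii) $\sigma^*_{z+y}\ge\theta(y)$ for all $y\in B$, and $\sigma^*_{z+y}>\theta(y)+\kappa$ for some $y\in B^+$.

(iii) $\sigma^*_{z+y}\ge\theta(y)$ for all $y\in B$, and there are $s,s'$ at distance at least $\rho$ modulo $T$ with $\tilde\sigma_z(s)\ge\theta(0)$ and $\tilde\sigma_z(s')\ge f(0)/2$.

These properties are independent across centres, and they are unchanged by translating columns in height. A given centre is quiet w.h.p., and
$$\mathbf P\{z\text{ is irregular}\}\le pe^{-cA^2}. \tag{11}$$
For (i) and (ii), this follows by applying Borell–TIS in each column, since $\mathbf E\sigma^*_x=o(A)$. For (iii), apply it in the central column to the field $\theta(0)\tilde\sigma_z(s)+\frac12f(0)\tilde\sigma_z(s')$. Its variance is $\theta(0)^2+f(0)^2/4$, which yields an extra factor $e^{-f(0)^2/8+o(A^2)}$.

*Step 3: the shift.* Tile $\mathbb Z^d$ by cubes of side $\ell$, and keep the cubes $Q$ that meet $\Lambda_L$. The concentric cube of half the side of $Q$ contains at least $cA^d/p$ centres. Each of them is, independently, quiet with $\zeta'_z\in E$ with probability at least $p/2$. There are at most $e^{CA^2}$ cubes, so w.h.p. every half-size cube contains such a centre.

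On this event, let $z_Q$ be the first such centre in lexicographic order, and call it *selected*. Selected centres are not irregular, because $\theta(0)>\kappa$. Define
$$\psi=\sum_QG*\big(\delta\mathbf 1_Q-f(\cdot-z_Q)\big).$$
Each source in this sum has total mass zero and total variation $O(A)$. At a point of $\Lambda_{3L}$, the gradient bound on $G$ shows that cubes at distance at least $\ell$ contribute $O(AL\ell^{1-d})=o(1)$ in total. For the boundedly many remaining cubes, $G*\delta\mathbf 1_Q=O(A\ell^{2-d})=o(1)$. Also $\omega(x)=o(1)$ for $|x|\ge N/2$. Hence $|\psi|\le CA$ on $\Lambda_{3L}$, and for every centre $z$ and $y\in B^+$,
$$\psi(z+y)=-\omega(y)\,\mathbf 1\{z\text{ is selected}\}+o(1). \tag{12}$$

Let $\chi(x)$ be $2A$ times the probability that simple random walk from $x$ ever visits a block $z+B$ with $z$ irregular. Then $\Delta\chi\le0$. If $z$ is not irregular, then on $z+B^+$,
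$$\chi\le S_z:=CA\sum_{z'\ne z}|z-z'|^{2-d}\,\mathbf 1\{z'\text{ is irregular}\}.$$
The summands are independent and $O(A^{-5})$. By (11), $\mathbf ES_z\le CAL^2pe^{-cA^2}\le A^{-4}$. Therefore $\mathbf Ee^{A^4S_z}\le e^2$. A union bound shows that w.h.p. $\chi\le1$ on $z+B^+$ for all selected $z$.

Let $a=A-h(F)\ge0$ and $\varphi=a+\psi+\chi$, with $\psi=0$ if the selection fails. The shift $\varphi$ satisfies the hypothesis of (P2). So $W=U_F(\tau_\varphi\tilde\sigma)$ is w.h.p. finite and satisfies (10), by (P1). From now on we work on the intersection of the high-probability events above.

Set $V=W+a$ and $w^0=W+\varphi=V+\psi+\chi$. On $\Lambda_{3L}$ we have $V\ge0$, $|P^nV-A|\le\gamma A/2$ and $|w^0|\le CA$. By (6),
$$\Delta w^0+F+\delta\mathbf 1_{\Lambda_L}\le\tilde\sigma(w^0)\quad\text{outside the selected blocks }z_Q+B. \tag{13}$$
If $z$ is quiet, then (2) and (5) give
$$|V-A|\le\frac{\gamma A}2+\frac n{2d}(\kappa+F_c)\le\gamma A\quad\text{on }z+\Lambda_{R+1}. \tag{14}$$

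*Step 4: the selected patterns hold.* Define $w(z+y)=b(y)$ for $z$ selected and $y\in B$, and $w=w^0$ elsewhere. For selected $z$, (12) and (14) give
$$|w^0(z+y)-A+\omega(y)|\le2\gamma A\quad\text{for }y\in\Lambda_{R+1}.$$
Thus $w\le w^0$, and (13) remains true for $w$. Inside a selected block,
$$\Delta w(z+y)+F+\delta\le f(y)+8d\gamma A+F+\delta\le\theta(y)\le\hat\sigma_{z+y}(b(y)).$$

*Step 5: the other modifications are harmless.* It remains to replace $\tilde\sigma$ by $\hat\sigma$ in (13). Let $z$ be a centre that is not selected, with $\zeta_z\in E$ or $\zeta_z'\in E$. Since $|w^0|$ and $|b|$ are $O(A)=o(T)$, it suffices to prove that
$$w^0(z+y)\ge b(y)+\rho\quad\text{for }y\in B. \tag{15}$$
Recall that $b\le A-2\gamma A$. There are three cases.

If $z$ is irregular, then $\chi=2A$ on $z+B$, so $w^0\ge2A-o(1)$ there.

If $z$ is not irregular and $\zeta'_z\in E$, then $z$ is quiet. By (14), $w^0\ge A-\gamma A-o(1)$ on $z+B$.

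Suppose finally that $z$ is not irregular and $\zeta_z\in E$. Here the floor prevents the interface from using the central obstacle. Indeed $V\ge0$ gives $w^0(z)\ge-o(1)$, whereas $b(0)=-2\gamma A$. Since (iii) fails,
$$\tilde\sigma_z(w^0(z))<f(0)/2\le\theta(0)-f(0)/2.$$
Since (ii) also fails, (13) yields
$$\Delta w^0(z+\cdot)\le\theta+\kappa-\tfrac12f(0)\mathbf 1_0\quad\text{on }B^+.$$
By (2), (12) and (9), for $y\in B$,
$$\begin{aligned}w^0(z+y)&\ge A-\frac{\gamma A}2-o(1)-(G*\theta)(y)-\frac{n\kappa}{2d}+\tfrac12f(0)G_n(y)\\&\ge A-\omega(y)=b(y)+2\gamma A.\end{aligned}$$
This proves (15).

*Step 6: conclusion.* W.h.p., $\hat\sigma$ admits an $(F+\delta)$-supersolution in $\Lambda_L$ that is bounded by $CA$ in absolute value on $\Lambda_{L+1}$. Since $CA\le T/3$, the same is true of $\sigma$. Shifting heights by a constant and using Proposition 2.1, we obtain $h_L(F+\delta)\le CA$.

Lemma 2.2 now gives $F_c\ge F+\delta-CA/L^2$. As $\delta\ge cA\ell^{-d}$ and $L^2\ge A^2\ell^d$, it follows that
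$$F_c-F\ge\delta/2=pe^{o(A^2)}.$$
The first inequality in (9) finishes the proof. ∎

### 3.3. From supersolutions to the dynamics

The solution of (1) can move backwards. The next lemma shows that this has no effect at the scale $\sqrt{\log L}$. Note that $U_0$ is finite, because $F_c>0$.

**Lemma 3.3.** *For every $\gamma>0$ and all large $L$,*
$$\mathbf P\Big\{\max_{\Lambda_{L+1}}U_0>\gamma\sqrt{\log L}\Big\}\le L^{-2}.$$

*Proof.* By (7), there is an $n$ such that, outside an event of probability $L^{-3}$,
$$U_0\le C\sqrt{\log L}\quad\text{and}\quad P^nU_0\le\tfrac\gamma2\sqrt{\log L}\qquad\text{on }\Lambda_{2L}.$$
Suppose also that $U_0(x)>\gamma\sqrt{\log L}$ for some $x\in\Lambda_{L+1}$. By (2), some $y\in\Lambda_{2L}$ has $-\Delta U_0(y)\ge k$, where $k=d\gamma\sqrt{\log L}/n$. In particular $U_0(y)\ge k/2d$.

By (4), $\sigma_y<-k/2$ on an interval of length $k/4d$ inside $[0,C\sqrt{\log L}]$. The values of $\sigma_y$ on $\rho\mathbb Z$ are independent. So the probability that such a site and interval exist is at most $CL^d\sqrt{\log L}\,e^{-ck^3}=o(L^{-2})$. ∎

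**Lemma 3.4.** *Let $\eta>0$. If $L$ is large and $F\ge F_c-1/L$, then with probability at least $1-L^{-c}$,*
$$\inf_{t\ge L^{d+2}}u(t,0)\ge(\sqrt{2v}-\eta)\sqrt{\log L}.$$

*Proof.* By comparison, we may take $F=F_c-1/L>0$. The medium $\sigma^-_x(s)=-\sigma_x(-s)$ has the law of $\sigma$. The function $D=-U_0(\sigma^-)$ satisfies $D\le0$ and $\Delta D\ge\sigma(D)$. Comparison in finite boxes gives $u\ge D$.

Let $\bar u$ solve the equation in $\Lambda_L$ with initial and exterior values $D$. Since $D$ is a subsolution, $\bar u$ is nondecreasing in time. By comparison, $\bar u\le u$ and $\bar u\le U^L_{F_c}$.

Set $a=\frac\eta3\sqrt{\log L}$. By Lemma 3.3, (7) and (8), with probability at least $1-2L^{-2}$,
$$-a\le\bar u\le C\sqrt{\log L}\quad\text{on }\Lambda_{L+1}\text{ at all times.}$$
On this event, $\int_0^\infty\sum_{x}\partial_t\bar u\,dt\le CL^d\sqrt{\log L}$. Hence there is a time $s\le L^{d+2}$ at which $\partial_t\bar u\le1/L$ throughout $\Lambda_L$. At that time, $\bar u$ is an $(F_c-2/L)$-supersolution in $\Lambda_L$. For all $t\ge L^{d+2}$, it follows that
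$$u(t,0)\ge\bar u(s,0)\ge U^L_{F_c-2/L}(\tau_{-a}\sigma)(0)-a.$$

By Lemma 2.2, (8) and Proposition 3.1,
$$h_L(F_c-2/L)\ge h(F_c-3/L)-C\ge(\sqrt{2v}-\eta/3)\sqrt{\log L}.$$
By Proposition 2.1, a further downward deviation of size $a$ has probability at most $2L^{-\eta^2/18v}$. ∎

### 3.4. The pinned case $F<F_c$

We have $\sup_tu(t,\cdot)\le U_F<\infty$ a.s., which is the first half of (a).

Let $F=F_c-\varepsilon$. By Propositions 2.1 and 3.1, $U_F(0)/\sqrt{2v\log(1/\varepsilon)}\to1$ in probability. This bounds $\sup_tu(t,0)$ from above. Lemma 3.4 with $L=\lfloor1/\varepsilon\rfloor$ gives the matching lower bound on $\liminf_tu(t,0)$. This proves (b).

### 3.5. The critical case $F=F_c$

Apply Lemma 3.4 along $L=2^k$. The Borel–Cantelli lemma, followed by $\eta\downarrow0$, gives the lower bound in (c).

For the upper bound, (3) gives $u(t,0)\le U^{\lceil t^2\rceil}_{F_c}(0)+1$ for large $t$. By (7), (8) and Borel–Cantelli, a.s. $U^L_{F_c}(0)\le C\sqrt{\log L}$ for all large $L$. This proves (c).

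By stationarity, a.s. $u(t,x)\to\infty$ for every $x$ when $F=F_c$. By comparison, the same holds for $F>F_c$. This completes (a) and the proof of Theorem 1.1. ∎
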